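\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\theoremstyle{definition}
\newtheorem{utv}{Proposition}
\newtheorem*{dfn}{Definition}

\numberwithin{equation}{section}

\newcommand{\vG}{\varGamma}
\newcommand{\veps}{\varepsilon}
\newcommand{\wtm}{\widetilde{m}}
\newcommand{\Bz}{\mathbb{Z}}
\newcommand{\Bq}{\mathbb{Q}}
\newcommand{\Br}{\mathbb{R}}
\newcommand{\Bc}{\mathbb{C}}
\newcommand{\Bh}{\mathbb{H}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\const}{\mathrm{const}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Tt}{\mathcal{T}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title{The geometric genus of finite-gap solutions of Heun's equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

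\begin{abstract}
Finite-gap solutions of Heun's equation are parametrized by a
hyperelliptic curve. The known formula for its genus $g$ gives the
arithmetic genus, and for special positions of the singular points of
the equation the curve degenerates. We prove that the degeneration is
bounded by an absolute constant. For all integer characteristics and
all positions of the singular points, the curve has only nodes and
ordinary cusps, and its geometric genus is at least $g-31$. The proof
uses grafting of hyperbolic surfaces and a count of fixed points.
\end{abstract}
\maketitle

\section*{Introduction}

Consider Heun's equation
\begin{equation}\label{eq:heun}
y''+\left(\frac{\gamma}z+\frac{\delta}{z-1}
+\frac{\veps}{z-a}\right)y' +\frac{\alpha\beta z-q}{z(z-1)(z-a)}y=0,
\end{equation}
where $\gamma+\delta+\veps=\alpha+\beta+1$ and $a\ne0,1$. We are
interested in the case
\begin{equation}\label{eq:m}
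\begin{gathered}
\gamma=\tfrac12-m_1,\quad \delta=\tfrac12-m_2,\quad
\veps=\tfrac12-m_3,\quad q=-\lambda/4,\\
\alpha=-N/2,\quad \beta=\alpha+m_0+\tfrac12,\quad
N=m_0+m_1+m_2+m_3,
\end{gathered}
\end{equation}
with integer characteristics $m_i$. It goes back to Darboux \cite{Dar}
and is the algebraic form of the Schr\"odinger equation with the
Treibich--Verdier potential $\sum m_i(m_i+1)\wp(x-\omega_i)$
\cite{TV,GW}.

Smirnov \cite{Sm} proved that for $m_i\geqslant0$ this equation has the
solutions
\begin{equation}\label{eq:sol}
\sqrt{\Psi(\lambda,z)}\exp\left(\pm\frac{\ii\nu}2
\int\frac{z^{m_1}(z-1)^{m_2}(z-a)^{m_3}\,dz}
{\Psi(\lambda,z)\sqrt{z(z-1)(z-a)}}\right),
\end{equation}
where $\Psi$ is a polynomial and $(\nu,\lambda)$ is a point of the
spectral curve
\begin{equation}\label{eq:curve}
\vG:\quad \nu^2=\prod_{j=1}^{2g+1}(\lambda-\lambda_j).
\end{equation}
He identified the $\lambda_j$ with the eigenvalues belonging to Heun
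polynomials and obtained the formula
\begin{equation}\label{eq:g}
g=\begin{cases}
\max\{\max m_i,\ N/2-\min m_i\},& N\text{ even},\\
\max\{\max m_i,\ (N+1)/2\},& N\text{ odd}
\end{cases}
\end{equation}
(see also \cite{TV,GW,Tak1}). Negative characteristics are reduced to
this case by the change $m_i\to-m_i-1$.

In these statements the $\lambda_j$ are counted with multiplicities, so
that \eqref{eq:g} is the arithmetic genus of $\vG$. For generic $a$ the
$\lambda_j$ are distinct (see \cite{CL}). For real $a$ they are real and
distinct under certain inequalities between the $m_i$ \cite{CKLT,CFL}.
But already for $(m_i)=(2,0,0,0)$ there are values of $a$ at which
$\vG$ is singular. For Lam\'e's equation the discriminants that give
these values were studied in \cite{Mai,EGMP}. These works do not say
how far the genus can drop at one value of $a$, and we have not found
in the literature a bound for general characteristics.

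Here we determine the geometric genus $g(a)$ of $\vG$ up to an absolute
constant. Namely (Theorem~\ref{thm:main}), \emph{for all integer $m_i$
and every complex $a\ne0,1$, no root of the polynomial \eqref{eq:curve}
has multiplicity greater than three, at least $2g-30$ of the roots are
distinct, and}
\begin{equation*}
g-31\leqslant g(a)\leqslant g .
\end{equation*}
We do not claim that $31$ is the best constant.

The plan of the proof is as follows. The $\lambda_j$ are the values of
the accessory parameter for which a second Heun equation has an
apparent singularity. Such an equation is obtained from a hyperbolic
four-punctured sphere by inserting flat strips along the edges of a
triangulation. A fixed point argument attaches to every multiple root a
domain in a half-plane which reaches at least three boundary intervals.
At a given $a$ only a bounded number of triangulations can occur, and
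the domains belonging to the same triangulations are disjoint.
Planarity then bounds their number.

The first section lists the known facts that we use. The Appendix
contains the simplest singular curves.

\section{Spectral curve, arcs and grafting}

\begin{utv}[\cite{Sm,Tak1,Tak5}; see {\cite[\S3]{CKLT}}]\label{utv:fac}
Let $\wtm_i\in\{m_i,-m_i-1\}$ be such that $n=1+\frac12\sum\wtm_i$ is a
positive integer. Write the equation \eqref{eq:heun}, \eqref{eq:m} with
the characteristics $\wtm_i$ as $Ly=qy$. Then $L$ preserves the
polynomials of degree less than $n$. Take its characteristic polynomial
on this space, for each such choice of the $\wtm_i$. After affine
changes $q\to\lambda$ these polynomials are pairwise coprime for every
$a\neq0,1$, and their product is a constant multiple of $\nu^2$.
\end{utv}

We call these polynomials the \emph{factors} of $\nu^2$.

Let $\Sigma$ be a sphere with four punctures $z_0,\dots,z_3$. Its
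Teichm\"uller space $\Tt$ is the upper half-plane $\Bh$: to a point
$\tau$ corresponds the thrice-punctured sphere $\Bh/\Gamma(2)$ with the
image $z_0$ of $\tau$ removed. We write $Y$ for a point of $\Tt$
regarded as a complete hyperbolic surface; its area is $4\pi$.

An \emph{arc} is an isotopy class of essential simple paths between
punctures, and a \emph{loop} is an arc with equal ends. The arcs from
$z_0$ to the other punctures are numbered by $r\in\Bq\cup\{\infty\}$,
the end of the lift starting at $\tau$. Every arc is disjoint from
exactly one simple closed curve which splits the punctures into two
pairs. Let $C_r$ be the curve disjoint from the arc number $r$. All
arcs disjoint from $C_r$ are said to have \emph{slope} $r$. The sets
where the extremal length of $C_r$ is small are the small horodiscs at
$r$. The group $PGL_2(\Bz)$ acts on $\Tt$ and on the slopes through
homeomorphisms of $\Sigma$ fixing $z_0$. The reflection in an edge of
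the Farey tessellation fixes all four punctures.

Choose horocycles at the cusps of $Y$, and let $\ell_Y(e)$ be the
signed length of the geodesic arc $e$ between them.

\begin{utv}[see \cite{Pen}]\label{utv:pen}
The lengths of the six edges of an ideal triangulation can be
prescribed arbitrarily, and they determine $Y$ and the horocycles. The
numbers $\exp(\ell_Y(e)/2)$ satisfy Ptolemy's relation in every
quadrilateral. If all horocycles have length one and $e$ has slope $r$,
then $\exp(\ell_Y(e)/2)$ equals $2\cosh(\ell_Y(C_r)/4)$, or the square
of this number when $e$ is a loop.
\end{utv}

Let $w=(w_e)$ be nonnegative weights on the edges of a triangulation
$K$. We put $w_e=0$ for all other arcs and say that $K$ \emph{carries}
$w$. Let $2\pi\theta_i$ be the sum of the weights over the ends of arcs
at $z_i$. \emph{Grafting} consists in cutting $Y$ along each geodesic
$e$ and inserting a Euclidean strip of width $w_e$ (see \cite{Dum}).
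The result has a conformal structure $\gr_wY\in\Tt$ and a metric
$\rho|dz|$. The function $\log\rho$ has a locally Lipschitz gradient,
and
\begin{equation}\label{eq:curv}
\Delta\log\rho=\chi\rho^2,
\end{equation}
where $\chi=1$ on the hyperbolic part and $\chi=0$ on the strips.
Collapsing the strips gives a map onto $Y$ that does not increase
lengths.

The grafted surface also has a projective structure. Its developing map
$F$ sends the ideal triangles to circular triangles and the strips to
lunes of angles $w_e$.

\begin{utv}[{\cite[Theorem 1.1 and \S3]{GG}}]\label{utv:gg}
Consider the marked projective structures on $\Sigma$ whose developing
map is a ratio of solutions of a second order Fuchsian equation with
singular points $z_i$ and real exponent differences. Apparent
singularities are allowed. Grafting is a homeomorphism onto this space
from the space of pairs $(Y,w)$, where $Y\in\Tt$ and $w$ is a measured
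lamination consisting of finitely many weighted arcs and a compactly
supported part. The exponent difference at $z_i$ is $\theta_i$.
\end{utv}

The limits of the branches of $F$ at the punctures will be called
\emph{vertices}. Let $K$ carry $w$. The three vertices of a triangle of
$K$ are distinct. Let $x_1,x_2,x_3,x_4$ be the vertices of the
quadrilateral with the diagonal $e=x_1x_3$, in positive order. The lune
rotates one triangle against the other by the angle $w_e$, and so
\begin{equation}\label{eq:X}
X_e:=-\frac{(x_2-x_3)(x_4-x_1)}{(x_1-x_2)(x_3-x_4)}
=\exp\left(\frac{\ell_{23}+\ell_{41}-\ell_{12}-\ell_{34}}2+\ii w_e\right),
\end{equation}
where $\ell_{ij}$ are the lengths of the sides on $Y$. The numbers
$X_e$ determine all vertices and the monodromy of $F$ up to a M\"obius
transformation. Their moduli determine $Y$.

\section{Heun polynomials and an apparent singularity}\label{sec:app}

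Fix a factor $P(a,q)$ of $\nu^2$. Put $t_i=\wtm_i+\frac12$ and
\begin{equation}\label{eq:n}
\begin{aligned}
n_0&=\tfrac12(t_0+t_1+t_2+t_3),& n_1&=\tfrac12|t_1+t_2-t_0-t_3|,\\
n_2&=\tfrac12|t_1+t_3-t_0-t_2|,& n_3&=\tfrac12|t_0+t_1-t_2-t_3|.
\end{aligned}
\end{equation}
These numbers are integers, and $n_0=\deg_qP$. The other factors arise
by changing the signs of an even number of the $t_i$. Hence all factors
have the same quadruple \eqref{eq:n} up to order, and each nonzero
entry of it plays the role of $n_0$ for exactly one factor.

The next lemma is a form of the Euler transformation of Heun's equation
(cf.\ \cite{TakI}).

\begin{lem}\label{lem:dual}
There is a Heun equation with the same $a$ and $q$, and with exponent
differences $n_0,n_1,n_2,n_3$ at $(z_0,z_1,z_2,z_3)=(0,1,a,\infty)$,
for which the coefficient of the logarithm at $z_0$ is $P(a,q)$ times
a nonvanishing factor. When $P=0$, its projective monodromy is
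conjugate to the monodromy of the uniformization $\Bh/\Gamma(2)$ of
the sphere punctured at $z_1,z_2,z_3$.
\end{lem}

\begin{proof}
For the equation \eqref{eq:heun} we have
\begin{multline*}
Lz^j=(j+\alpha)(j+\beta)z^{j+1}+aj(j-1+\gamma)z^{j-1}\\
-j\bigl(j-1+\gamma+\veps+a(j-1+\gamma+\delta)\bigr)z^j .
\end{multline*}
Thus the characteristic polynomial of the upper $n_0\times n_0$ block
of this tridiagonal matrix depends only on $a$, $\beta$,
$\gamma+\delta$, $\gamma+\veps$ and the unordered pair
$\{\alpha,\gamma\}$. Interchange $\alpha=1-n_0$ and $\gamma$, keeping
the other four quantities fixed. The Fuchs relation is preserved, and
the exponent differences become \eqref{eq:n}. The exponents at $0$ are
now $0$ and $n_0$, and the same determinant is the obstruction in the
Frobenius recursion for the exponent~$0$.

The new exponents are integers at $1$ and $a$, and half-odd at
$\infty$. If $P=0$, the monodromy is therefore generated by two
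matrices in $SL_2(\Bc)$ of trace $2$ whose product has trace $-2$. Such
a pair is irreducible and unique up to conjugation.
\end{proof}

From now on we work with the equation of Lemma~\ref{lem:dual}. Let
$\Hh=\{(\tau,q)\}$ be the complex surface of these equations with a
marking, and let $\Cc\subset\Hh$ be the curve $P=0$. On $\Cc$ we
normalize the ratio of solutions $F$ so that its monodromy is exactly
that of $\Bh/\Gamma(2)$. The vertices over $z_1,z_2,z_3$ are then the
points of $\Bq\cup\{\infty\}$. The vertices over $z_0$ form the
$\Gamma(2)$-orbit of one of them, $c\in\Bc\cup\{\infty\}$, which is
singled out by the marking. So the vertices of any arc are the same
functions of $c$ as on the model surface $\Bh/\Gamma(2)$ punctured at
the image of a point $c\in\Bh$. A change of marking by an element of
$PGL_2(\Bz)$ acts on $c$ as it does on $\tau$.

\begin{lem}\label{lem:loc}
The curve $\Cc$ is smooth, and $c$ is a local coordinate on it. The
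multiplicity of the root of $P$ at a point $c_0$ of $\Cc$ equals the
order of the zero of $\tau(c)-\tau(c_0)$.
\end{lem}

\begin{proof}
The argument is the usual one for Hejhal's theorem \cite{Hej}. Let
$M_j$ be local projective monodromies with $M_0M_1M_2M_3=1$. Near the
given point of $\Hh$, normalize $F$ by keeping in place the three
vertices fixed by $M_1,M_2,M_3$. Then $c$ is a holomorphic function on
this neighbourhood. It suffices to show that $(c,P)$ are local
coordinates, for then both numbers in the lemma equal the intersection
multiplicity of $\Cc$ with $\{\tau=\const\}$.

Denote by a dot the derivative along a tangent vector with
$\dot c=\dot P=0$. Then $\dot M_0=0$. For $j\geqslant1$ we have
$\dot M_j=s_jN_jM_j$, where $N_j\ne0$ is the nilpotent logarithm of
$M_j$. Differentiating the relation, we get
\[
s_1N_1+s_2M_1N_2M_1^{-1}+s_3N_3=0 .
\]
These three nilpotent matrices have different kernels, so they are
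linearly independent. Hence the monodromy and all vertices are
stationary, and $v=\dot F/F'$ is a single-valued holomorphic vector
field on the punctured sphere.

Move a vertex over $z_j$ to infinity. In a local coordinate $\zeta$ at
$z_j$,
\begin{equation}\label{eq:F}
F=\zeta^{-n_j}u(\zeta)+b\log\zeta,
\end{equation}
where $u$ is holomorphic, $u(0)\ne0$ if $n_j>0$, and $b\ne0$ if
$n_j=0$. Since $\dot b=0$, the field $v$ extends to the punctures,
vanishes at $0,1,\infty$, and equals $-\dot a$ at $a$. Therefore $v=0$,
and $\dot a=\dot q=0$.
\end{proof}

The next lemma is a transversality statement of the kind proved by
Faltings \cite{Fal} for real projective structures.

\begin{lem}\label{lem:real}
A root of $P$ with $c\in\Br\cup\{\infty\}$ is simple.
\end{lem}

\begin{proof}
Suppose it is not. Differentiate along the real values of $c$ on $\Cc$.
By Lemma~\ref{lem:loc}, $\dot a=0$ and $\dot q\ne0$. Bring the equation
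to the form $y''+Uy=0$; then $\dot U=-\dot q/(z(z-1)(z-a))$. The
function $f=\im F/|F'|$ is single-valued and satisfies $f_{zz}+Uf=0$.
Hence
\begin{equation}\label{eq:stokes}
\partial_z\Bigl((f\dot f_z-\dot ff_z)\,\overline{\dot U}\Bigr)
=-|\dot U|^2f^2 .
\end{equation}
This identity is invariant under M\"obius changes of $z$. All vertices
are real, and $f$ is not changed by the action of $PSL_2(\Br)$ on $F$.
So at each puncture we may use the form \eqref{eq:F}. It gives
\[
f,\ \dot f=O(|\zeta|\log|\zeta|),\qquad
f_\zeta,\ \dot f_\zeta=O(\log|\zeta|),\qquad \dot U=O(1/|\zeta|).
\]
By Stokes' formula the integral of \eqref{eq:stokes} over the sphere is
zero, a contradiction.
\end{proof}

\section{Grafted surfaces with a given conformal structure}

For closed surfaces, Scannell and Wolf \cite{SW} and Dumas and Wolf
\cite{DW} proved that $\gr_wY$ is injective in each of its two
arguments. We need a version for arcs, in the form of an inequality. In
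this section the $\theta_i$ are arbitrary nonnegative numbers.

\begin{lem}\label{lem:mon}
Let $(Y,w)\neq(Y',w')$, where $w$ and $w'$ are systems of weighted arcs
with the same $\theta_i$. If $\gr_wY=\gr_{w'}Y'$, then
\begin{equation}\label{eq:mon}
\sum_e(w_e-w'_e)\bigl(\ell_Y(e)-\ell_{Y'}(e)\bigr)>0 .
\end{equation}
\end{lem}

\begin{proof}
The sum does not depend on the horocycles, because the $\theta_i$
agree. Regard $\rho$ and $\rho'$ as metrics on one Riemann surface, and
put $\sigma=\log(\rho/\rho')$.

Consider a puncture with $\theta_i>0$, and put its vertex at infinity.
Near the puncture, the hyperbolic pieces develop into half-strips lying
in half-planes, and the flat pieces into sectors. The metric is
$|dF|/d$, where $d$ is the distance from $F$ to the boundary of the
half-plane or to the apex of the sector. The height above the horocycle
is $\log d+\const$. On a fundamental domain $d=|F|+O(1)$ and
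$|F|\sim\const\,|\zeta|^{-\theta_i}$. So $|\zeta|\rho\to\theta_i$, and
for a suitable horocycle the height is $-\theta_i\log|\zeta|+o(1)$. We
choose such horocycles on $Y$ and on $Y'$. If $\theta_i=0$, both
metrics are hyperbolic cusps at $z_i$. It follows that $\sigma$ is
bounded.

Let $\Sigma_R$ be the complement of the four discs
$|\zeta|<\exp(-R)$. Take a straight line running along the strip of
$\rho'$ that belongs to an arc $e$ from $z_i$ to $z_j$. Its part in
$\Sigma_R$ has $\rho'$-length $\ell_{Y'}(e)+(\theta_i+\theta_j)R+o(1)$.
Collapsing onto $Y$, we see that the $\rho$-length of this part is at
least $\ell_Y(e)+(\theta_i+\theta_j)R+o(1)$. Integrate across the
strips, and add the same estimate with the two metrics interchanged. If
$E$ denotes the sum \eqref{eq:mon}, we get
\[
-E\leqslant\int_{\Sigma_R}\bigl[(1-\chi')\rho'(\rho-\rho')
+(1-\chi)\rho(\rho'-\rho)\bigr]\,dx\,dy+o(1).
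\]

The integrand is at most $\sigma(\chi\rho^2-\chi'\rho'^2)$. For
$\chi=\chi'=0$ this says that $-(\rho-\rho')^2\leqslant0$. For
$\chi=\chi'=1$ it says that $0\leqslant\sigma(\rho^2-\rho'^2)$. In the
two remaining cases it is the inequality $s-s^2\leqslant-\log s$ for
$s=(\rho'/\rho)^{\pm1}$. By \eqref{eq:curv} and Green's formula,
\[
-E\leqslant\int_{\Sigma_R}\sigma\Delta\sigma+o(1)
=-\int_{\Sigma_R}|\nabla\sigma|^2
+\frac12\frac d{dR}\int_{\partial\Sigma_R}\sigma^2\,|d\arg\zeta|+o(1).
\]
The last integral is bounded, so its derivative tends to zero along a
sequence $R\to\infty$. Hence $E\geqslant\int|\nabla\sigma|^2$. If
$E=0$, then $\sigma$ is constant, and \eqref{eq:curv} gives $\sigma=0$.
The two metrics then coincide, and so $(Y,w)=(Y',w')$.
\end{proof}

\begin{lem}\label{lem:h}
For each system of weighted arcs $w$, the map $\gr_w$ is a
homeomorphism of $\Tt$. The point $h_\tau(w)=\gr_w^{-1}(\tau)$ depends
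continuously on $\tau$ and on the weights $w$ carried by a fixed
triangulation $K$. For fixed $\tau$ and $\theta_i$, the map $h_\tau$ is
injective on the set of all systems of weighted arcs.
\end{lem}

\begin{proof}
Both $\gr_w$ and $h_\tau$ are injective by Lemma~\ref{lem:mon}. By
invariance of domain it remains to show that $Y$ stays in a compact set
when $\tau=\gr_wY$ and $w$ do. We use the length--area method
(cf.\ \cite{Tan}); $C$ denotes constants.

Take horocycles of length one. Let $M$ be the largest of the lengths
$\ell_Y(C_r)$ over the slopes $r$ of $K$. On the grafted surface, the
annulus between the heights $0$ and $t$ at $z_i$ has modulus at least
$t/(1+2\pi\theta_i)$. So for large $t$ the region above the height $t$
lies in a small disc about $z_i$, uniformly in our family.

Choose annuli around the curves $C_r$ which stay away from the
punctures and have moduli bounded below. They lie below a fixed height
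$t_0$. By Proposition~\ref{utv:pen} their $\rho$-areas are at most
\[
4\pi+\sum w_e(\ell_Y(e)+2t_0)\leqslant C(1+M).
\]
Every curve homotopic to $C_r$ has $\rho$-length at least
$\ell_Y(C_r)$. Hence $M^2\leqslant C(1+M)$. Thus $M$ is bounded, and so
are the lengths $\ell_Y(e)>0$ of the edges of $K$.
\end{proof}

\begin{lem}\label{lem:half}
Let $H\subset\Bh$ be a closed half-plane bounded by a Farey edge, and
let $\iota$ be the reflection in this edge. Let $K$ carry $w$, and let
$\ell_Y(e)\leqslant\ell_Y(\iota e)$ for all $e\in K$. Suppose that the
inequality is strict for an edge $e_0$ which is not a loop and whose
slope is an interior point of the ideal boundary of $H$. Then
$\gr_wY\in H$.
\end{lem}

\begin{proof}
Add $t>0$ to the weight of $e_0$, and denote the new weights by $w^t$.
If $\tau_t=\gr_{w^t}Y$ lay on the Farey edge, Lemma~\ref{lem:mon} would
apply to $(Y,w^t)$ and $(\iota Y,\iota w^t)$. But for these pairs the
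sum \eqref{eq:mon} equals
$2\sum w^t_e(\ell_Y(e)-\ell_Y(\iota e))<0$. So the path $\tau_t$,
$t>0$, does not meet the edge, and it suffices to show that
$\tau_t\in H$ for large $t$.

Two of the punctures are not ends of $e_0$. Let $B$ be the union of
fixed neighbourhoods of them and of a fixed path which joins them
outside the strip of $e_0$. Let $d$ be the distance from $B$ on the
grafted surface. The area of the set $\{0<d\leqslant R\}$ is at most
$C(1+R)^2$, with $C$ independent of $t$. Therefore the function
\[
\min\{1,\ \log(1+d)/\log(1+t/2)\}
\]
has Dirichlet integral $O(1/\log t)$. It equals $0$ on $B$ and $1$ on
the middle line of the strip of $e_0$. Hence the extremal length of the
curve separating these two sets tends to zero. This means that $\tau_t$
enters arbitrarily small horodiscs at the slope of $e_0$, and they lie
in~$H$.
\end{proof}

\section{Cells of the curve $\Cc$}

By Proposition~\ref{utv:gg}, a point of $\Cc$ is obtained by grafting a
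pair $(Y,w)$ with $\theta_i=n_i$. Since $n_0>0$, the lamination $w$
contains an arc, so its compact part can only be a curve $C_r$. A
closed leaf has hyperbolic monodromy. But $C_r$ has parabolic
monodromy, since it becomes peripheral when $z_0$ is filled in. Hence
$w$ is carried by a triangulation $K$.

Represent the rational vertices by primitive integer vectors, and the
vertices over $z_0$ by the $\Gamma(2)$-orbit of the vector $(c,1)$. Let
$D_e(c)$ be the determinant of the two vectors at the ends of an arc
$e$; it is defined up to sign. If $e$ has slope $r=r_1/r_2$ in lowest
terms, then $|D_e|=|r_2c-r_1|$ when $e$ has one end at $z_0$, and
$|D_e|=2|r_2c-r_1|^2$ when it has two. Otherwise $D_e$ is constant.

Let $Y_K(c)$ be the surface on which the edges of $K$ have the lengths
$2\log|D_e(c)|$. By \eqref{eq:X}, our point of $\Cc$ satisfies
\begin{equation}\label{eq:Yw}
Y=Y_K(c),\qquad w_e\equiv\arg X_e(c)\pmod{2\pi}.
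\end{equation}
Conversely, let $c$ move, and continue the arguments. The sums at the
punctures do not change, since the product of the $X_e$ around a
puncture is $1$. As long as the weights are nonnegative, grafting the
pair \eqref{eq:Yw} gives a point of $\Cc$ with the coordinate $c$.

\begin{lem}\label{lem:dom}
On $Y_K(c)$ every arc $e$ has length at least $2\log|D_e(c)|$.
Consequently, let $K,K'$ carry $w,w'$ with the same $\theta_i$, and let
$c,c'$ be non-real. If the pairs $(Y_K(c),w)$ and $(Y_{K'}(c'),w')$ are
different and give the same $\tau$, then
\begin{equation}\label{eq:monc}
\sum_e(w_e-w'_e)\log\left|\frac{D_e(c)}{D_e(c')}\right|>0 .
\end{equation}
In particular, $c\ne c'$.
\end{lem}

\begin{proof}
A vector in $\Bc^2$ defines a horosphere in hyperbolic space, and the
signed distance between two horospheres is $2\log|\det|$. Map each
ideal triangle of the universal cover of $Y_K(c)$ isometrically onto
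the ideal triangle in hyperbolic space with the corresponding vertices.
These maps send horocycles into horospheres, and so they agree along
the edges. The resulting map does not increase lengths, which gives the
first statement. It shows that the sum \eqref{eq:mon} is at most twice
the sum \eqref{eq:monc}.
\end{proof}

We now list the possible triangulations. There are six combinatorial
types (see, e.g., \cite{BMRV}). One is the tetrahedron. Another has
three loops at one puncture. In the other four, two arcs with common
ends cut $\Sigma$ into two once-punctured bigons. In each bigon the
inner puncture is either joined to both corners or enclosed by a loop
based at a corner. Inside every loop there is one more edge, and its
cross-ratio is $1$.

The puncture $z_0$ is not enclosed by a loop, since such a loop would
have $D_e=0$. Suppose that its valence is greater than two. After a
change of marking by $PSL_2(\Bz)$ we have one of the following cases.
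All cross-ratios are computed from \eqref{eq:X}.

\emph{Types} I \emph{and} II are the tetrahedron and the three loops at
$z_0$, with the slopes $-1,0,\infty$. Let $\phi_{-1},\phi_0,\phi_\infty$
be the angles of the Euclidean triangle with vertices $-1,0,c$ that are
opposite to the sides of lengths $|c+1|,|c|,1$. In type~I the edge from
$c$ to $\infty$ has $X=-(c+1)/c$, and opposite edges have opposite
cross-ratios. In type~II the loop from $c$ to $c+2$ has
$X=-(c+1)^2/c^2$. By symmetry, for $\pm\im c>0$ the weights of the three
edges at $z_0$ in type~I, and of the three loops in type~II, are
\begin{equation}\label{eq:ang}
\pi\mp\phi_r\quad\text{and}\quad\pi\mp2\phi_r\pmod{2\pi},
\end{equation}
respectively.

\emph{Type} III has two arcs $e_\pm$ of slopes $\pm1$ from $z_0$ to a
puncture $z_k$. The bigons contain the punctures lying under $0$ and
$\infty$, and are interchanged by $c\to-1/c$. For the edge $e_+$ we have
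$x_1=c$, $x_3=1$, and there are five possibilities:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|l}
 &x_2&x_4&X_+(c)&\text{slopes at }z_0\\ \hline
\mathrm{III}_1&0&\infty&-1/c&-1,0,1,\infty\\
\mathrm{III}_2&-1&\infty&-2/(c+1)&-1,1,\infty\\
\mathrm{III}_3&0&c+2&-2/(c(c+1))&-1,0,1,\infty\\
\mathrm{III}_4&c/(2c+1)&c+2&-1/c^2&-1,0,1,\infty\\
\mathrm{III}_5&-1&c+2&-4/(c+1)^2&-1,1,\infty
\end{array}
\]
Write $X_+=\const\cdot c^{-\kappa_0}(c+1)^{-\kappa_1}$ and put
$Z=(1+c)/(1-c)$. The edge $e_-$ has the cross-ratio $X_-(c)=1/X_+(-c)$,
and all other nonconstant cross-ratios are $\pm Z^{\pm1}$. If
$\kappa_0>0$, exactly one edge of slope $0$ at $z_0$ has a nonconstant
cross-ratio; for this edge $X=-1/Z$ and $D=\const\cdot c^{\kappa_0}$.
In type $\mathrm{III}_4$ we have $w_++w_-=2\pi n_k$. We use this type
only if $n_k>0$, for otherwise $w$ is also carried by a triangulation
of type II.

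For non-real $c$, a nonconstant weight can vanish only where $X_e>0$.
We call such a curve a \emph{wall}. In type II the walls are the curves
$\phi_r=\pi/2$. In types $\mathrm{III}_3$, $\mathrm{III}_4$,
$\mathrm{III}_5$ the wall of $e_\pm$ is $\re c=\mp x_0$, where
$x_0=\frac12,0,1$, respectively. There are no other walls. So at most
one nonconstant weight vanishes at a given non-real point, and it
changes sign across its wall.

To continue \eqref{eq:Yw} across the wall, we replace the edge by the
other diagonal of its quadrilateral, whose cross-ratio is $1/X_e$. For
a loop of type II around $z_k$ with $n_k=0$, we pass instead to the
mirror image of the triangulation, which replaces $X=-c^2$ by
$-c^{-2}$. Up to $PGL_2(\Bz)$ this gives four transitions between
triangulations $K$ and $K'$:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l|l|l}
 &K&K'&\text{wall}&\text{corners}\\ \hline
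\text{(a)}&\mathrm{III}_3&K\text{ shifted by }-1&\re c=-\frac12&-1,0,\infty\\
\text{(b)}&\mathrm{III}_4&\mathrm{II}&\re c=0&-1,0,\infty\\
\text{(c)}&\mathrm{III}_5&K\text{ shifted by }-2&\re c=-1&-1,\infty\\
\text{(d)}&\mathrm{II}\text{ shifted by }1&\mathrm{II}&\re c=0&0,\infty
\end{array}
\]
On the wall both triangulations carry $w$. In (a), (c) and (d) the
reflection in the wall interchanges $K$ and $K'$. The last column will
be used below.

\begin{lem}\label{lem:up}
At a multiple root of $P$ we have $\im c<0$, and the valence of $z_0$
is greater than two.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:real} the coordinate $c_0$ of the root is not real.
By Lemma~\ref{lem:loc} there are points $c\ne c'$ arbitrarily close to
$c_0$ with $\tau(c)=\tau(c')$. They satisfy \eqref{eq:monc}.

Suppose that $z_0$ has valence two. Then the two edges at $z_0$ have
constant cross-ratios. The other cross-ratios are constants or real
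M\"obius functions of $c$, so there are no walls. For each edge either
$w_e$ or $D_e$ is constant. Hence the sum \eqref{eq:monc} is zero,
which is impossible.

In the remaining cases consider the quadratic form
$Q=\sum_e dw_e\,d\log|D_e|$ on the $c$-plane, and let $\im c>0$. In
types I and II, formula \eqref{eq:ang} and the sine theorem show that
$Q$ is a negative multiple of $\sum\cot\phi_r\,d\phi_r^2$. The latter
form is positive definite on the plane $\sum d\phi_r=0$
(cf.\ \cite{Riv}). In type III the data above give
\begin{gather*}
Q=d\arg Z\,d\log|X_+|-d\arg X_+\,d\log|Z|
=-|d\log Z|^2\im\frac{d\log X_+}{d\log Z},\\
\frac{d\log X_+}{d\log Z}=\frac{\kappa_0(c-1/c)+\kappa_1(c-1)}2 .
\end{gather*}
So $Q$ is negative definite for $\im c>0$ in all types.

Near $c_0$ the weights are continuous, and smooth on each side of a
possible wall. Hence the sum \eqref{eq:monc} differs by $o(|c-c'|^2)$
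from the mean value of $Q(c-c')$ over the segment $[c',c]$. If
$\im c_0>0$, the sum is negative, which is again impossible.
\end{proof}

Start from a multiple root and continue the weights to the whole lower
half-plane $\Bh^-$. Suppose that one of them takes negative values. By
\eqref{eq:ang} and the table, it is then nonnegative exactly on the
region $\phi_r\geqslant\pi/2$ (for a loop in type II) or
$\pm\re c\leqslant-x_0$ (for $e_\pm$). The regions of different edges
are disjoint, except in type $\mathrm{III}_4$; there $w_+$ and $w_-$
cannot both change sign, because $n_k>0$. Since all weights are
nonnegative at the starting point, only one of them changes sign. The
same holds for the triangulation beyond the wall, so no further
transition is needed.

Thus the root lies on a holomorphic section
\[
\Bh^-\ni c\longmapsto (Y(c),w(c))\in\Cc .
\]
Either one triangulation serves on all of $\Bh^-$, or we have one of
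the transitions (a)--(d), with $K$ to the left of the wall and $K'$ to
the right.

\begin{dfn}
We call this section a \emph{cell}. It is \emph{uncut} in the first
case and \emph{cut} in the second. The \emph{corners} of an uncut cell
are the slopes of the edges at $z_0$. The corners of a cut cell are
given in the table of transitions. The corners divide
$\Br\cup\{\infty\}$ into open intervals $I_j$, the \emph{sides} of the
cell. A cell has at most four sides.
\end{dfn}

\begin{lem}\label{lem:cell}
The functions $w(c)$ and $Y(c)$ of a cell extend continuously to its
sides and have the following properties.
\begin{enumerate}
\item The map $w$ is a homeomorphism of $\Bh^-$ onto the interior $T$
of a closed disc $\overline T$. This disc is a convex polygon, or two
convex polygons glued along the image of the wall. The sides $I_j$ go
to distinct points $v_j\in\partial T$. For given triangulations, the
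weights modulo $2\pi$ determine $c\in\Bh^-$.
\item The map $Y$ is a proper embedding of $\Bh^-\cup\bigcup I_j$ in
$\Tt$. On each side it coincides with $Y_K$ for one triangulation $K$
of the cell, and this $K$ carries $v_j$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) In types I and II this follows from \eqref{eq:ang}, since the
angles determine the shape of a triangle. In type III the weights are
affine functions of $\arg Z$ and $\arg X_+$, and conversely. Each of
these two arguments runs over an open interval of length at most
$2\pi$. The level curves of $\arg Z$ are the circular arcs from $1$ to
$-1$. Along each of them $\arg X_+$ is strictly monotone, and its
limits at the ends are affine functions of $\arg Z$. So the image is a
convex polygon. On a side all $X_e$ are real, so the weights are
constant; the sides go to the different vertices of the polygon. For a
cut cell we take the parts of two such polygons on which the
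exceptional weight is nonnegative.

(2) The moduli $|X_e|$ determine $c$ in the closed half-plane. This is
clear in types I and II. In type III it suffices to find $|c|$ or
$|c+1|$, since $|Z|$ is known. Only $\mathrm{III}_3$ needs a
computation, and there we know
\[
|c|^2|c+1|^2+|c|^2|c-1|^2=2|c|^2(|c|^2+1).
\]
At each corner some $|X_e|$ tends to $0$ or $\infty$, so $Y$ is proper.

For a cut cell we must also separate the images of the two halves. Let
$L_r=\exp(\ell_Y/2)$ for the arc of slope $r$ from $z_0$ to another
puncture. The following ratios do not depend on the horocycles, and
Ptolemy's relation gives their values:
\begin{align*}
\text{(a)}\quad&\frac{L_1L_0}{L_{-1}L_{-2}}
=\frac{|c-1|^2|c|}{|c+1|\,(|c||c+1|+2)}\quad\text{on }Y_K(c);\\
\text{(b)}\quad&\frac{L_1}{L_{-1}}=\frac{|c-1|}{|c+1|}\quad\text{on }Y_K(c);\\
\text{(b), (d)}\quad&\frac{L_1}{L_{-1}}=\frac{|c|^2+1}{|c+1|^2}
\quad\text{on }Y_{K'}(c);\\
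\text{(c)}\quad&\frac{L_1}{L_{-3}}=\frac{|c-1|^2}{|c+1|^2+4}
\quad\text{on }Y_K(c).
\end{align*}
In (a) the numerator minus the denominator equals
\[
2(|c|-|c+1|)(|c|^2+|c||c+1|+1).
\]
In (a), (c) and (d) the reflection in the wall inverts the ratio. Hence
in every case the ratio is greater than $1$ to the left of the wall and
less than $1$ to the right of it.

Only one side meets both halves of its cell, namely $(-1,0)$ in case
(a). On it $w_+=0$ and $|c-1||c+2|=|c||c+1|+2$, so $Y_K(c)=Y_{K'}(c)$.
\end{proof}

\section{Geometric genus of the spectral curve}

Fix a cell and put $A=Y(\Bh^-)$. By Lemma~\ref{lem:cell}, the
complement of $A$ in $\Tt$ is the disjoint union of the closures of
regions $\Omega_j$ bounded by the lines $Y(I_j)$. We call $\tau$
\emph{regular} for the cell if $h_\tau(v_j)\notin Y(I_j)$ for all $j$.
By Lemma~\ref{lem:h} the regular points form a dense open set.

By a \emph{domain} of the cell at $\tau$ we mean a connected component
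$S$ of the open set
\[
\{c\in\Bh^-:\ Y(c)\in h_\tau(T)\}.
\]
Every solution of the equation $\tau(c)=\tau$ in the cell lies in a
domain. Let $\mu(S)$ be the number of solutions in $S$, counted with
multiplicities. We say that $S$ \emph{reaches} the side $I_j$ if it
contains a half-disc with its diameter on $I_j$.

\begin{lem}\label{lem:fix}
Let $\tau$ be regular, and let $\mu(S)\geqslant2$. Then $S$ reaches at
least $\mu(S)+1$ sides. Moreover, $h_\tau(v_j)\in\Omega_j$ for at least
three values of~$j$.
\end{lem}

\begin{proof}
Define a continuous map $p\colon\Tt\to\overline T$ by $p(Y(c))=w(c)$
and $p(\overline\Omega_j)=v_j$. Consider the map
$\psi=p\circ h_\tau$ of the disc $\overline T$ into itself.

The fixed points of $\psi$ in $T$ are the points $w(c)$ with
$\tau(c)=\tau$. Grafting identifies $T\times\Tt$ with an open subset of
$\Hh$. The graph of $h_\tau$ and the cell are connected complex curves
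in it. The homeomorphism $\mathrm{id}\times p$ of $T\times A$ onto
$T\times T$ takes them to the graph of $\psi$ and to the diagonal. So
the index of each fixed point in $T$ is its multiplicity times a sign,
and the sign is the same for all of them.

The other fixed points are the $v_j$ with $h_\tau(v_j)\in\Omega_j$.
Near them $\psi$ is constant, so their index is $1$. The sum of all
indices is $1$. Since $\mu(S)\geqslant2$, the sign must be negative,
and at least three of the $v_j$ are fixed. This proves the second
statement.

Let $G$ be the component of $h_\tau^{-1}(A)$ in $\overline T$ for which
$h_\tau(G\cap T)=Y(S)$. The disc is unicoherent, so every component $E$
of $\overline T\setminus G$ has a connected boundary in $\overline T$.
This boundary is mapped by $h_\tau$ into one line $Y(I_j)$. Put
$\psi_G=v_j$ on $E$, and $\psi_G=\psi$ on $G$. The map $\psi_G$ is
continuous, since it agrees with $\psi$ on $\overline G$ and is
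constant on each $E$.

The fixed points of $\psi_G$ in $G$ have total index $-\mu(S)$. Any
other fixed point is a point $v_j$ lying in a component $E$ with
$h_\tau(\partial E)\subset Y(I_j)$. By regularity $v_j$ is an interior
point of $E$, so its index is $1$. Hence there are $\mu(S)+1$ such
points.

For each of them, the connected set $T$ meets both $E$ and $G$, and so
it meets $\partial E$. This gives a point $c_j\in I_j\cap\overline S$
for which $Y(c_j)$ lies in the open set $h_\tau(T)$. A small half-disc
centred at $c_j$ is then contained in $S$.
\end{proof}

In particular, cells of the kinds (c) and (d) have no domains with
$\mu(S)\geqslant2$. To each of the other cells we attach an ideal
polygon $\Pi\subset\Bh$ made of Farey triangles:
\begin{itemize}
\item the triangle $(-1,0,\infty)$ for uncut cells of types I and II;
\item the quadrilateral $(-1,0,1,\infty)$ for uncut cells of type III
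and for cells of the kind (b);
\item the pentagon $(-2,-1,0,1,\infty)$ for cells of the kind (a).
\end{itemize}
The slopes of all edges at $z_0$ in the triangulations of the cell are
vertices of $\Pi$.

\begin{lem}\label{lem:pos}
Under the assumptions of Lemma~\ref{lem:fix} we have $\tau\in\Pi$.
\end{lem}

\begin{proof}
Let $H\supset\Pi$ be the half-plane bounded by an edge of $\Pi$, and
let $\iota$ be the reflection in this edge. The interval beyond the
edge contains no corners, so it lies in one side of the cell. By
Lemma~\ref{lem:fix} there are two other sides $I_j$, $I_k$ with
$h_\tau(v_j)\in\Omega_j$ and $h_\tau(v_k)\in\Omega_k$. They lie in the
ideal boundary of $H$.

Take a point $w^*\in T$, on the image of the wall if the cell is cut.
The regions $\Omega_j$ and $\Omega_k$ are disjoint, so we may assume
that $h_\tau(w^*)\notin\Omega_j$. Let $K$ be the triangulation given
for $I_j$ by Lemma~\ref{lem:cell}(2). It carries the segment from $v_j$
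to $w^*$. This segment contains a point $w$ with $h_\tau(w)=Y_K(c)$
for some $c\in I_j$.

Change the marking so that $H=\{\re\tau\geqslant0\}$. Then $c>0$, and
the slopes $r_1/r_2$ of the edges at $z_0$ have $r_1,r_2\geqslant0$. So
$|r_2c+r_1|\geqslant|r_2c-r_1|$. For the edges with no end at $z_0$ we
have $|D_{\iota e}|=|D_e|$. By Lemma~\ref{lem:dom}, on $Y=Y_K(c)$,
\[
\ell_Y(\iota e)\geqslant2\log|D_{\iota e}(c)|
\geqslant2\log|D_e(c)|=\ell_Y(e),\qquad e\in K .
\]
In every type, $K$ has edges of at least three different slopes from
$z_0$ to other punctures. One of these slopes is not $0$ or $\infty$,
and for it the inequality is strict. Lemma~\ref{lem:half} now gives
$\tau\in H$.
\end{proof}

\begin{thm}\label{thm:fac}
Let $P$ be a factor of $\nu^2$ with the numbers \eqref{eq:n}. Let $s$
be the number of indices $j$ for which
\begin{equation}\label{eq:s}
n_0-n_j>|n_k-n_l|,\qquad\{j,k,l\}=\{1,2,3\}.
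\end{equation}
Put $s'=1$ if $n_0>n_1+n_2+n_3$, and $s'=0$ otherwise. Then for every
$a\ne0,1$ the multiplicities $\mu$ of the distinct roots of $P$ satisfy
\[
\mu\leqslant3,\qquad \sum(\mu-1)\leqslant4+3s+6s' .
\]
\end{thm}

\begin{proof}
Choose a point $\tau_0\in\Tt$ over $a$. The multiple roots lie in
finitely many cells. Take $\tau$ close to $\tau_0$, regular for all
these cells, and lying inside a Farey triangle $\triangle$.

A root $c_0$ of multiplicity $\mu$ splits into $\mu$ solutions of
$\tau(c)=\tau$, counted with multiplicities. A fixed small disc about
$w(c_0)$ is mapped into $A$ by $h_{\tau_0}$, and hence by $h_\tau$. So
these solutions lie in one domain $S$. Lemma~\ref{lem:fix} gives
$\mu\leqslant\mu(S)\leqslant3$. It also gives
\begin{equation}\label{eq:sum}
\sum(\mu-1)\leqslant\sum_S(\mu(S)-1)\leqslant\sum_S(k(S)-2).
\end{equation}
Here $S$ runs over the domains of our cells with $\mu(S)\geqslant2$,
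and $k(S)$ is the number of sides reached by $S$.

We use the following consequence of planarity. Let the boundary of
$\Bh^-$ be divided into $b$ intervals, and let $d$ disjoint connected
open sets reach $k_1,\dots,k_d$ of them. Then
\begin{equation}\label{eq:plan}
\sum(k_i-2)\leqslant b-2 .
\end{equation}
Indeed, the intervals on one hand, and the open sets together with
$\Bh$ on the other, are the vertices of a simple planar bipartite
graph. It has $\sum k_i+b$ edges, and by Euler's formula this number is
at most $2(b+d+1)-4$.

\emph{Uncut cells.} All their domains are pairwise disjoint. Indeed, a
common point $c$ of two domains gives pairs $(Y_K(c),w)$ and
$(Y_{K'}(c),w')$ with the same $\tau$, where $w\in T$ and $w'\in T'$.
By Lemma~\ref{lem:dom}, $w=w'$. A point of $T$ has positive weights on
all edges, except possibly those inside loops. So $K=K'$, and by
Lemma~\ref{lem:cell}(1) the two cells coincide. Then the domains
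coincide too.

By Lemma~\ref{lem:pos}, the corners of all these cells are vertices of
one hexagon, formed by $\triangle$ and its three neighbours. A domain
$S$ reaches at least $k(S)$ of the six intervals between these
vertices. By \eqref{eq:plan} the uncut cells contribute at most $4$ to
\eqref{eq:sum}.

\emph{Cut cells.} Those with a given pair $K,K'$ have the same three
sides and the same map $Y(c)$. Their discs $T$ are disjoint by
Lemma~\ref{lem:cell}(1). Since $h_\tau$ is injective, their domains are
disjoint as well. By \eqref{eq:plan} each pair contributes at most $1$.
It remains to count the pairs for which $\triangle\subset\Pi$.

A pair of the kind (a) is determined by its pentagon. The pentagon is a
fan of three Farey triangles with a common vertex. Let this vertex lie
over $z_j$. The triangle $\triangle$ has one vertex over each of
$z_1,z_2,z_3$, so there are three pentagons for each $j$. On the wall,
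$w$ consists of a loop at $z_0$ around $z_j$ of weight $w_0>0$, the
edge inside it, and one edge between each two of $z_0,z_k,z_l$.
Therefore
\[
2\pi(n_0-n_j)=2w_0+w_{0k}+w_{0l}>|w_{0k}-w_{0l}|=2\pi|n_k-n_l| ,
\]
which is \eqref{eq:s}. So there are at most $3s$ pairs of the kind (a).

A pair of the kind (b) is determined by its quadrilateral and a choice
of one of the two triangles in it. This gives at most six pairs. They
involve type II with positive weights on the loops, which requires
$n_0>n_1+n_2+n_3$. So there are at most $6s'$ of them.
\end{proof}

\begin{thm}\label{thm:main}
Let $m_0,m_1,m_2,m_3$ be arbitrary integers, and let $a$ be any complex
number other than $0$ and $1$. Then the multiplicities $\mu$ of the
distinct roots of the polynomial \eqref{eq:curve} satisfy
\[
\mu\leqslant3,\qquad\sum(\mu-1)\leqslant31 .
\]
Consequently, the affine curve $\vG$ has at most $31$ singular points,
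each of them a node or an ordinary cusp, and its geometric genus
satisfies $g-31\leqslant g(a)\leqslant g$.
\end{thm}

\begin{proof}
By Proposition~\ref{utv:fac} we may add the estimates of
Theorem~\ref{thm:fac} over the factors. There are at most four factors.
They have the same quadruple \eqref{eq:n}, with different entries in
the role of $n_0$.

The quadruple can be split into two pairs in three ways. For each
splitting, the inequality \eqref{eq:s} holds for at most one choice of
the entry $n_0$. Hence $\sum s\leqslant3$. Clearly $\sum s'\leqslant1$.
The total is at most $16+9+6=31$.

Finally, a double root gives a node and a triple root gives an ordinary
cusp. Each of them lowers the genus by one.
\end{proof}

\begin{cor}
For every $a\neq0,1$, the solutions \eqref{eq:sol} become linearly
dependent at no fewer than $2g-30$ distinct values of $\lambda$. If the
$m_i$ are integers and $n=1+N/2$ is a positive integer, then the
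equation \eqref{eq:heun}, \eqref{eq:m} has a polynomial solution of
degree less than $n$ for at least $n-19$ distinct values of $\lambda$.
\end{cor}

\begin{proof}
The first statement follows from Theorem~\ref{thm:main}. The second is
Theorem~\ref{thm:fac} with $s\leqslant3$ and $s'\leqslant1$.
\end{proof}

\section*{Concluding remarks}

The closest earlier work is that of Eremenko, Gabrielov, Mondello and
Panov \cite{EGMP}. For Lam\'e's equation they describe the curves $P=0$
by means of flat triangles and find their topology. The idea of cutting
these curves into half-planes of a monodromy parameter comes from that
paper. Chou, Wang and Wu \cite{CWW} recently proved that $\tau$ is an
injective function on each family of unitary Lam\'e equations, and a
locally injective one for unitary Treibich--Verdier equations. Our
problem requires a comparison of different half-planes over one point
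$\tau$, and this is what the inequality \eqref{eq:mon} provides.

Two more sources of ideas should be named. For an uncut cell, the sets
$A$ and $T$ are the amoeba and a piece of the coamoeba of a rational
curve, and Lemma~\ref{lem:cell} is an elementary case of the properties
of Harnack curves \cite{KO}. Fixed point indices were used to compare
conformal configurations by He and Schramm \cite{HS}.

The Appendix shows that the constant $31$ in Theorem~\ref{thm:main}
cannot be replaced by $0$. We have not determined its best value. We
know no example in which $\vG$ has a cusp or two singular points. Our
argument does not exclude a cusp because there are cells with four
sides.

\appendix
\section{Simplest singular spectral curves}

The equations of the curves are taken from \cite{Sm} and are labelled
by $(m_0,m_1,m_2,m_3)$.

\begin{description}
\item[(2,0,0,0)] Here $g=2$ and
\[
\nu^2=(\lambda-a-1)(\lambda-a-4)(\lambda-4a-1)
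(\lambda^2-4(a+1)\lambda+12a).
\]
The curve has one node, and $g(a)=1$, when $a^2-a+1=0$. The quadratic
factor has the quadruple $(2,1,1,1)$. Its double root lies in a cell of
type I, with the weights $\pi+\phi_r$ on the edges at $z_0$ and
$\phi_r$ on the opposite edges.

\item[(3,0,0,0)] Here $g=3$ and
\begin{multline*}
\nu^2=(\lambda-4(a+1))(\lambda^2-10(a+1)\lambda+3(3a^2+26a+3))\\
\times(\lambda^2-2(2a+5)\lambda+3(8a+3))\\
\times(\lambda^2-2(5a+2)\lambda+3a(3a+8)).
\end{multline*}
The curve has one node, and $g(a)=2$, at each of the six roots of
\[
(4a^2-7a+4)(a^2-a+4)(4a^2-a+1)=0 .
\]
\end{description}

\end{document}
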